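# Arithmetic Zariski tuples of isolated hypersurface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the linking invariant of line arrangements to show that the embedded topological type of an isolated complex hypersurface singularity is not preserved by Galois conjugation. In any number of variables from three on, we construct arbitrarily many germs, conjugate over a cyclotomic field, whose link complements are pairwise not homotopy equivalent. In three variables we also construct conjugate superisolated singularities with the same link and the same integral Seifert form, but with different embedded topology. Their tangent cones have the same Alexander polynomial.

## 1. Introduction

Serre [21] discovered in 1964 that applying a field automorphism to the equations of a complex variety can change its topology. Plane curves with this behaviour are called arithmetic Zariski pairs. Guerville-Ballé [11] found such pairs among arrangements of twelve lines, using the linking invariant of Artal, Florens and Guerville-Ballé [6]. The fundamental groups of these arrangements were later shown to differ [4].

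The same question arises locally: *is the embedded topological type of an isolated singularity $f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$ invariant under conjugation?* For $n=1$ it is, because Puiseux exponents and intersection multiplicities determine the type. For $n\ge2$ the question has, to our knowledge, remained open. Cones over the known curves have non-isolated singularities. The fundamental group is of no use either, since the link complement of an isolated singularity has group $\mathbb Z$.

For $n\geq 3$ the topological type is determined by the integral Seifert form [8, 13]. For $n=2$ less is known. Artal found surface singularities with the same Seifert form and different links [1], starting from curves of Du Bois and Michel [7]. He also disproved Yau's conjecture that the link and the characteristic polynomial determine the topological type [2]. Those counterexamples are superisolated singularities whose tangent cones have different Alexander polynomials, and their complex monodromies differ. The case of equal Alexander polynomials is described as unresolved in the introduction of [9]; see also the survey [3]. The results of [9, 10] separate components of $\mu^*$-constant or $\mu$-constant strata, but not topological types.

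In this paper we answer the conjugation question negatively for every $n\ge2$. We then construct conjugate superisolated singularities whose tangent cones have equal Alexander polynomials and whose topological types differ. They even have the same link and the same Seifert form, so these two invariants together do not classify surface singularities in $\mathbb C^3$. For general fibred knots in $S^5$, see Saeki [19].

The key idea is that of [11]: conjugation changes the value of a torsion character on a cycle of lines. We use its version for curves [12]. Our curves are variants of the triangular curves of Shirane [22] and of Artal, Cogolludo and Martín-Morales [5]. Reading Jordan blocks from the tangent cone goes back to [2]. What is new is that the linking invariant can be recovered from an isolated singularity, in two different ways. We do not know whether an automorphism of $\mathbb C$ fixing all roots of unity can change a topological type.

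In Section 2 we define the two families and state three theorems about them. In Section 3 we deduce the Zariski tuples. Section 4 constructs and computes the invariants that distinguish the singularities, and Section 5 compares the Seifert forms.

## 2. The singularities

We fix an integer $N\ge5$ and put $\omega=e^{2\pi i/N}$. A plane curve and its equation are denoted by the same letter.

### 2.1. Curves tangent to an arrangement

Let $\mathcal A=L_1\cup\dots\cup L_m$, with $m\geq3$, be a line arrangement with only double points. We take $L_1=\{x=0\}$ and $L_2=\{y=0\}$, which meet at $P_0=[0:0:1]$.

**Definition 2.1.** Let $Q$ be a smooth curve of degree $q=eN>m$ avoiding the nodes of $\mathcal A$. It is *$N$-tangent to $\mathcal A$ with twist $a\in\mathbb Z/N$* if there are forms $s_i$ of degree $e$ on $L_i$ such that:

- $Q|_{L_i}=s_i^N$;
- $s_1=\omega^as_2$ at $P_0$, and $s_i=s_j$ at every other node $L_i\cap L_j$.

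Let $\chi\in H^1(\mathbb P^2\setminus Q;\mathbb Z/N)$ be the class of the cover $t^N=Q$. It takes the value $1$ on a meridian. Let $\tau\in H^1(\mathcal A\setminus Q;\mathbb Z/N)$ count with signs the passages of a loop from $L_1$ to $L_2$ through $P_0$. The sheets of the cover over $L_i$ are $t=\omega^js_i$. Following them along a loop gives
$$\chi|_{\mathcal A\setminus Q}=a\,\tau. \tag{1}$$
Thus the twist is the linking invariant.

**Lemma 2.2.** Let $Q$ be $N$-tangent to $\mathcal A$ and let $U=\mathbb P^2\setminus(\mathcal A\cup Q)$. If a rank one local system $\mathcal L$ on $U$, over any field, has nontrivial monodromy around $Q$, then $H^0(U;\mathcal L)=H^1(U;\mathcal L)=0$.

*Proof.* We use the following case of Nori's theorem [17, Proposition 3.27]. Let $D$ be a smooth irreducible curve on a smooth projective surface $S$, with $D^2>0$, meeting a curve $D'$ transversally. Then the kernel of $\pi_1(S\setminus(D\cup D'))\to\pi_1(S\setminus D')$ is abelian.

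Blow up $k$ times at each point where $Q$ has contact of order $k$ with $\mathcal A$. The strict transform of $Q$ becomes transverse to the total transform of $\mathcal A$, and its self-intersection is $q^2-mq>0$. Hence the meridians of $Q$ lie in an abelian normal subgroup of $\pi_1(U)$. An abelian group has no cohomology with coefficients in a nontrivial character. The Hochschild–Serre spectral sequence gives the result. ∎

### 2.2. The first family

Take $\mathcal A=\{xyz=0\}$, $\ell=x+y+z$ and $a\in(\mathbb Z/N)^\times$. Put
$$Q_a=\ell^{2N}\big[(x+y)^N+(x+z)^N+(y+\omega^az)^N-x^N-y^N-z^N\big]+xyz\,J,$$
where $J$ is a general rational form of degree $3N-3$. The restrictions of $Q_a$ to the three lines are the $N$-th powers of
$$s_1=(y+z)^2(y+\omega^az),\qquad s_2=(x+z)^3,\qquad s_3=(x+y)^3.$$
As $J$ varies, the base points are the four zeros of the $s_i$, and a general $xyzJ$ is smooth at them. By Bertini's theorem, $Q_a$ is smooth. It is $N$-tangent to $\mathcal A$ with twist $a$. We define
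$$f_a=(xyz)^NQ_a+\ell^{6N+1}+(y+2z)^{6N+3}.$$
These polynomials are conjugate over $\mathbb Q(\omega)$.

### 2.3. The second family

Here $N$ is prime, and
$$m=N-1,\qquad e=N-2,\qquad d=m+eN=N^2-N-1.$$
Let $\mathcal A=\{xyR=0\}$ consist of $m$ rational lines with only double points, normalized by $R(0,0,1)=1$. Let $a\in\mathbb Z/N$, $\alpha\in\mathbb C$ and $\beta=\omega^a\alpha$. Put
$$s_1=(y+\beta z)\sigma_1(y,z),\qquad s_2=(x+\alpha z)\sigma_2(x,z).$$
The $\sigma_i$ are rational forms of degree $e-1$, with $\sigma_i(0,1)=1$ and with simple zeros away from the nodes.

For $i\ge3$, choose $s_i$ successively so that $s_i=s_j$ at $L_i\cap L_j$ for all $j<i$. These are at most $e$ conditions on $e+1$ coefficients. We can therefore take $s_i$ affine in $(\alpha,\beta)$, with rational coefficients, and such that for $\alpha=0$ its zeros are simple and are not nodes.

The $s_i^N$ glue to a section of $\mathcal O_{\mathcal A}(eN)$. Lift it to $\mathbb P^2$ by a fixed linear map defined over $\mathbb Q$, and add $xyRJ$ with $J$ a general rational form of the appropriate degree. Call the result $Q_{\alpha,\beta}$, and put $F_{\alpha,\beta}=xyRQ_{\alpha,\beta}$. By Bertini's theorem, $Q_{0,0}$ is smooth away from $P_0$.

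In the coordinates $X=x/z$, $Y=y/z$, restriction to the two axes shows that
$$F_{\alpha,\beta}=XY\big[XYu_0+(X+\alpha)^Nu_1(X)+(Y+\beta)^Nu_2(Y)-\alpha^N\big]. \tag{2}$$
Here $u_1(0)=u_2(0)=1$, and $u_0$ is a polynomial in $X,Y,\alpha,\beta$. Its constant term $c$ is nonzero because $J$ is general.

**Lemma 2.3.** For small $\alpha\ne0$, the curve $Q_{\alpha,\beta}$ is $N$-tangent to $\mathcal A$ with twist $a$. The singular points of $F_{\alpha,\beta}$ are the nodes of $\mathcal A$ and $me$ points of type $A_{2N-1}$.

*Proof.* Only the smoothness of $Q_{\alpha,\beta}$ near $P_0$ needs proof. For $\alpha=0$, the bracket in (2) has a nondegenerate critical point at the origin. For small $\alpha$ it therefore has exactly one critical point in a fixed small ball. At the origin its value is $\alpha^N$ and its gradient is $O(|\alpha|^{N-1})$. So the critical value is $\alpha^N+O(|\alpha|^{2N-2})\neq0$. ∎

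Fix a rational $\alpha>0$ small enough for this lemma and for Lemma 5.2. Fix a rational linear form $\ell'$ vanishing at no singular point of the $N$ curves $F_{\alpha,\omega^a\alpha}$. We define
$$g_a=F_{\alpha,\omega^a\alpha}+\ell'^{\,d+1}.$$
These are superisolated singularities in the sense of Luengo [14]. Those with $a\neq0$ are conjugate over $\mathbb Q(\omega)$.

### 2.4. Statements

For an isolated singularity $f$, let $K\subset S^{2n+1}$ be the link and $\mathcal F$ the Milnor fibre [15]. The Seifert form is the unimodular pairing $\operatorname{lk}(x,y^+)$ on $H_n(\mathcal F;\mathbb Z)$, where $y^+$ is the positive push-off of $y$.

**Definition 2.4.** The *topological type* of $f$ is the homeomorphism type of the germ $(\mathbb C^{n+1},f^{-1}(0),0)$. No condition on orientations is imposed.

By [18], two isolated singularities have the same topological type if and only if their pairs $(S^{2n+1},K)$ are homeomorphic.

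**Theorem 2.5.** The singularity of $f_a$ is isolated. Let $\Bbbk$ be a field in which $6N\neq0$, and let $\lambda\in\Bbbk^\times$ have order $N$. The monodromy of $f_a$ on $H^2(\mathcal F;\Bbbk)$ has exactly $4+\dim\ker G_a(\lambda)$ Jordan blocks of size at least two with eigenvalue $\lambda$, where
$$G_a(\lambda)=\begin{pmatrix}1-3N&\lambda^a&1\\ \lambda^{-a}&1-3N&1\\ 1&1&1-3N\end{pmatrix}.$$

**Theorem 2.6.** If $g_a$ and $g_b$ have the same topological type, then $b=\pm a$.

**Theorem 2.7.** All the $g_a$ have isomorphic integral Seifert forms and diffeomorphic oriented links.

These theorems are proved in Subsections 4.2, 4.3 and 5.3 respectively.

## 3. Zariski tuples

Expanding the determinant gives
$$\det G_a(\lambda)=\lambda^a+\lambda^{-a}-\kappa,\qquad \kappa=2+27N^2(N-1).$$
This never vanishes in characteristic zero, so we look for a suitable prime.

**Lemma 3.1.** There are a prime $p\nmid6N$ and an element $\mu\in\overline{\mathbb F}_p^{\times}$ of order $N$ with $\mu+\mu^{-1}=\kappa$.

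*Proof.* Write the cyclotomic polynomial as $\Phi_N(t)=t^{\varphi(N)/2}\Psi(t+t^{-1})$. The integer $\Psi(2)=\Phi_N(1)$ divides $N$, and $\Psi(\kappa)\equiv\Psi(2)$ modulo $\kappa-2$. Hence $\nu=\Psi(\kappa)/\Psi(2)$ is an integer congruent to $1$ modulo $27N(N-1)$. In particular it is prime to $6N$.

The roots of $\Psi$ lie in $[-2,2]$, so $\nu\ge(\kappa-2)/N>1$. Take a prime $p\mid\nu$ and a root $\mu\in\overline{\mathbb F}_p$ of $t^2-\kappa t+1$. Then $\Phi_N(\mu)=0$. Since $p\nmid N$, the order of $\mu$ is $N$. ∎

**Theorem 3.2.** Let $n\ge2$ and $N\ge5$. The conjugate isolated singularities
$$f_a(x,y,z)+z_3^2+\dots+z_n^2,\qquad a\in(\mathbb Z/N)^\times,$$
in $\mathbb C^{n+1}$ have exactly $\varphi(N)/2$ topological types. If $b\ne\pm a$, the corresponding link complements are not homotopy equivalent.

*Proof.* Complex conjugation exchanges the germs indexed by $a$ and $-a$.

The link complement has fundamental group $\mathbb Z$, and its universal cover is homotopy equivalent to $\mathcal F$. So its homotopy type determines the integral monodromy up to conjugacy and inversion. Adding a square multiplies the monodromy by $-1$ [20]. It therefore suffices to distinguish the monodromies for $n=2$.

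Take $p$ and $\mu$ from Lemma 3.1, and choose $\lambda$ of order $N$ with $\lambda^a=\mu$. Then $\det G_a(\lambda)=0$. By Theorem 2.5, $f_a$ has at least five blocks of size at least two at $\lambda$. On the other hand, $\det G_b(\lambda^{\pm1})=0$ would force $\lambda^b=\mu^{\pm1}$, that is, $b=\pm a$. So for $b\neq\pm a$, the germ $f_b$ has exactly four such blocks at each of $\lambda$ and $\lambda^{-1}$. ∎

**Example 3.3.** For $N=5$ we have $\kappa=2702\equiv3+3^{-1}\pmod{11}$. The monodromies of $f_1$ and $f_2$ are distinguished modulo $11$, at the eigenvalue $3$.

**Corollary 3.4.** Let $n\ge2$. An automorphism of $\mathbb C$ that preserves the topological type of every polynomial isolated singularity in $\mathbb C^{n+1}$ either fixes all roots of unity or inverts them all.

*Proof.* By Theorem 3.2 it acts on the $N$-th roots of unity by an exponent $\pm1$, for every $N\geq5$. Passing to common multiples shows that the sign does not depend on $N$. ∎

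**Theorem 3.5.** For every prime $N\ge5$ there are $(N-1)/2$ conjugate superisolated singularities of multiplicity $N^2-N-1$ such that:

1. their oriented links are diffeomorphic;
2. their integral Seifert forms are isomorphic;
3. their tangent cones have the same Alexander polynomial $(t-1)^{N-1}$;
4. their topological types are pairwise distinct.

*Proof.* Take $g_1,\dots,g_{(N-1)/2}$ and apply Theorems 2.6 and 2.7. The tangent cones have $N$ components. By Lemma 2.2, their Alexander polynomials have no root other than $1$. ∎

**Remark 3.6.** By [8, 13], the germs $g_a+z_3^2$ all have the same topological type. Thus the second family is distinguished only in three variables, while the first remains distinguished after any number of suspensions.

## 4. Distinction of the topological types

### 4.1. Twisted cohomology of the complement

Let $f$ be an isolated singularity in $\mathbb C^3$ whose initial form $F$ has degree $d$. Let $B$ be a small ball and $W=B\setminus f^{-1}(0)\simeq S^5\setminus K$. The class $\theta$ of $\arg f$ generates $H^1(W;\mathbb Z)$. For a unit $\lambda$ of a ring $O$, let $O_\lambda$ be the rank one local system on $W$ with monodromy $\lambda^\theta$.

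Over a field $\Bbbk$, the Wang sequence reads
$$0\to H^2(W;\Bbbk_\lambda)\to H^2(\mathcal F;\Bbbk)\xrightarrow{h-\lambda}H^2(\mathcal F;\Bbbk)\to H^3(W;\Bbbk_\lambda)\to0 .$$
Here $h$ is the monodromy or its inverse, depending on conventions. The choice is immaterial, because $G_a(\lambda^{-1})$ is the transpose of $G_a(\lambda)$.

Up to sign, cup product with $\theta$ is the natural map $\ker(h-\lambda)\to\operatorname{coker}(h-\lambda)$. Hence the number of Jordan blocks of size at least two at $\lambda$ is
$$\dim\ker\big(\theta\cup:H^2(W;\Bbbk_\lambda)\to H^3(W;\Bbbk_\lambda)\big). \tag{3}$$

Let $\widetilde B$ be the blow-up of the origin, $E\cong\mathbb P^2$ the exceptional divisor, and $\widetilde V$ the strict transform of $f^{-1}(0)$. Put $C=E\cap\widetilde V=\{F=0\}$ and $U=E\setminus C$. Then $W=\widetilde B\setminus(E\cup\widetilde V)$. Since $B$ is small, the constructible complexes used below have the same cohomology on $\widetilde B$ as on $E$. We write $w$ for a local equation of $E$.

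### 4.2. Computation for the first family

We prove Theorem 2.5. In this subsection $Q=Q_a$, $F=(xyz)^NQ$ and $d=6N$. Since $\lambda^d=1$, the local system $\Bbbk_\lambda$ extends to a local system $\mathcal L$ on $\widetilde B\setminus\widetilde V$. Its restriction to $U$ has monodromy $\lambda$ around $Q$ and $\lambda^N=1$ around the lines.

**Lemma 4.1.** The singularity of $f_a$ is isolated, and $H^*(\widetilde B\setminus\widetilde V;\mathcal L)\cong H^*_c(U;\mathcal L)$, compatibly with the natural maps to $H^*(U;\mathcal L)$.

*Proof.* The equation of $\widetilde V$ is $F+w\ell^{6N+1}+w^3(y+2z)^{6N+3}=0$. Its singular points on $E$ satisfy $F=dF=\ell=0$, so they are the three points of $\mathcal A\cap\{\ell=0\}$.

At such a point, take an equation $u$ of the line and $v=\ell$ as coordinates on $E$. The curve $Q$ is smooth and has contact $k\ge2N$ with the line. So $\widetilde V$ has equation
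$$\epsilon_1u^{N+1}+\epsilon_2u^Nv^k+wv^{6N+1}+\epsilon_3w^3=0,$$
with units $\epsilon_i$. Give $u,v,w$ the weights $\frac1{N+1},\frac2{18N+3},\frac13$. The monomial $u^Nv^k$ has weight greater than $1$, because $4N(N+1)>18N+3$.

The singularity is therefore semi-quasi-homogeneous, with principal part of the form $u^{N+1}+wv^{6N+1}+w^3$. In particular it is isolated, and hence so is the singularity of $f_a$. Its integral monodromy has order dividing $3(N+1)(6N+1)$. This number is not a multiple of $N$, so $\lambda^{\pm1}$ is not an eigenvalue over $\Bbbk$.

By the local Wang sequence, $\mathcal L$ has no cohomology on the local complement of $\widetilde V$ at these three points. The same holds at the smooth points of $\widetilde V$, since $\lambda\neq1$. Thus $Rj_*\mathcal L=j_!\mathcal L$ for the inclusion $j:\widetilde B\setminus\widetilde V\to\widetilde B$. Restricting to $E$ gives the isomorphism. ∎

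**Lemma 4.2.** The number (3) is the dimension of the kernel of $H^2_c(U;\mathcal L)\to H^2(U;\mathcal L)$.

*Proof.* By Lemma 2.2 and Poincaré duality, $H^i(U;\mathcal L)=0$ and $H^i_c(U;\mathcal L)=0$ for $i\neq2$; recall that $U$ is affine. Lemma 4.1 and the Gysin sequence of the smooth divisor $U\subset\widetilde B\setminus\widetilde V$ then give isomorphisms
$$H^2_c(U;\mathcal L)\cong H^2(W;\mathcal L),\qquad \operatorname{res}_E:H^3(W;\mathcal L)\xrightarrow{\ \sim\ }H^2(U;\mathcal L).$$
The residue of $\theta$ along $E$ is $d$. So for $v\in H^2(\widetilde B\setminus\widetilde V;\mathcal L)$ we have $\operatorname{res}_E(\theta\cup v)=\pm d\,v|_U$. Finally, $d\neq0$ in $\Bbbk$. ∎

*Proof of Theorem 2.5.* The local system $\mathcal L|_U$ extends to $U_Q=\mathbb P^2\setminus Q$. Since $Q$ is smooth and $\lambda\ne1$, we have $H^*_c(U_Q;\mathcal L)=H^*(U_Q;\mathcal L)$. Since $U_Q$ is affine, this cohomology is concentrated in degree two. Call it $H$.

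By (1), $\mathcal L$ is trivial on each $L_i\setminus Q$. The closed subset $\mathcal A\setminus Q$ of $U_Q$ thus gives exact sequences
$$0\to\Bbbk^3\xrightarrow{\ \iota\ }H\to H^2(U;\mathcal L),$$
$$0\to H^1_c(\mathcal A\setminus Q;\mathcal L)\to H^2_c(U;\mathcal L)\to H\xrightarrow{\ \pi\ }\Bbbk^3\to0 .$$
The curve $\mathcal A\setminus Q$ has Euler characteristic $3-4=-1$. Its $H^0_c$ vanishes and its $H^2_c$ is $\Bbbk^3$, so its $H^1_c$ has dimension $4$. The kernel in Lemma 4.2 therefore has dimension $4+\dim\ker(\pi\iota)$.

We compute $\pi\iota$ on the smooth cyclic cover $Z=\{t^N=Q\}$, with deck transformation $\delta:t\mapsto\omega t$. The space $H$ is an eigenspace of $\delta$ in $H^2(Z;\Bbbk)$. Let $D_i=\{t=s_i\}$ be the lift of $L_i$. Up to a nonzero scalar and the exchange of $\lambda$ with $\lambda^{-1}$, the map $\iota$ sends the $i$-th basis vector to $\sum_j\lambda^j\delta^jD_i$, and $\pi$ records the intersection numbers with $D_1,D_2,D_3$.

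For $j\neq0$ we have $\delta^jD_i\cdot D_i=\deg s_i=3$. The projection formula gives $\sum_j\delta^jD_i\cdot D_i=1$. So each diagonal entry of $\pi\iota$ is
$$1-3(N-1)+3\sum_{j\ne0}\lambda^j=1-3N.$$
For $i\ne i'$, exactly one translate of $D_i$ meets $D_{i'}$, and it does so transversally at one point. By Definition 2.1, the corresponding entries are $\lambda^{a}$ and $\lambda^{-a}$ for $\{i,i'\}=\{1,2\}$, and $1$ otherwise. Hence $\pi\iota$ is $G_a(\lambda)$ or its transpose. ∎

### 4.3. The invariant $\Xi$ and the second family

In view of Theorem 2.7, the monodromy alone cannot separate the $g_a$. We use it instead to single out characters of the link.

Let $\lambda\in\mathbb C$ have order $N^2$. Put $O=\mathbb Z[\lambda]$, $\Bbbk=\mathbb Q(\lambda)$ and $\varpi=\lambda-1$, so that $O/\varpi=\mathbb F_N$. By Alexander duality, the residue map $H^2(W;\mathbb F_N)\to H^1(K;\mathbb F_N)$ is an isomorphism.

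**Definition 4.3.** The subspace $\Xi\subset H^1(K;\mathbb F_N)$ is the image of
$$H^2(W;O_\lambda)\to H^2(W;\mathbb F_N)\cong H^1(K;\mathbb F_N).$$

A homeomorphism of pairs $(S^5,K)$ preserves $\theta$ and the residue map up to sign. The automorphism $\lambda\mapsto\lambda^{-1}$ of $O$ is the identity modulo $\varpi$. Hence every such homeomorphism preserves $\Xi$.

We now compute $\Xi$ for $g_a$. Here $C=\mathcal A\cup Q$ and $d+1=N(N-1)$. Let $\Pi=\mathcal A\cap Q$. The surface $\widetilde V$ is smooth, and it is transverse to $E$ at the smooth points of $C$. At a singular point of $C$ there are coordinates in which $g_a$ equals
$$w^d(uv+w)\quad\text{(at a node)},\qquad w^d(u^2+v^{2N}+w)\quad\text{(at a point of }\Pi). \tag{4}$$

The link $K$ is the boundary of a regular neighbourhood of $C$ in $\widetilde V$. It is the union of the following Seifert pieces.

- For each line $L_i$, a circle bundle over a sphere with $2(N-2)$ holes. These pieces are glued to one another along tori, one for each node. Call their union $K_{\mathcal A}$.
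- A circle bundle $K_Q$ over $Q$ with $|\Pi|=(N-1)(N-2)$ holes. Call its fibre $\phi$.
- For each $P\in\Pi$, the exterior $K_P$ of the $(2,2N)$ torus link.

The class $\tau$ pulls back to $K_{\mathcal A}$, where it is the intersection number with the torus over $P_0$.

**Proposition 4.4.** Every $\xi\in\Xi$ satisfies $\xi|_{K_{\mathcal A}}=\pm\,\xi(\phi)\,a\tau$. If $\xi(\phi)=0$, then $\xi$ also vanishes on $K_Q$.

*Proof.* Let $E'=E\setminus\Pi$, which is simply connected. Let $W'$ be the germ of $W$ along $E'$. Its cohomology is that of $Rj_*(\cdot)|_{E'}$, where now $j:W\to\widetilde B$. For $x\in E'$, let $W_x$ be the local complement of $E\cup\widetilde V$ at $x$.

*Step 1: $\pi_1(W_x)$ is abelian and $H^*(W_x;\Bbbk_\lambda)=0$.* This is clear at normal crossing points, since $\lambda^d\ne1$.

At a node, the map $(w,uv+w)$ makes $W_x$ a bundle of affine conics over $(\mathbb C^*)^2$, degenerating along the diagonal. The loop in the general fibre dies in the singular fibres, so $\pi_1(W_x)=\mathbb Z^2$. The circle action with weights $(1,1,2)$ has orbits with monodromy $\lambda^{2(d+1)}\neq1$. This forces the cohomology to vanish.

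*Step 2: $\varpi$ kills $H^2(W';O_\lambda)$.* Put $\mathcal H^i=R^ij_*O_\lambda|_{E'}$. By Step 1, $\mathcal H^0=0$ and
$$\mathcal H^i_x=H^{i-1}(W_x;\Bbbk_\lambda/O_\lambda).$$
The meridian of $E$ is central in $\pi_1(W_x)$ and acts by $\lambda^d$. Since $N\nmid d$, the element $\lambda^d-1$ is $\varpi$ times a unit. Hence $\mathcal H^1$ is the constant sheaf $\varpi^{-1}O/O\cong\mathbb F_N$, and $\varpi$ kills $\mathcal H^2$. As $H^1(E';\mathbb F_N)=0$, the Leray spectral sequence embeds $H^2(W';O_\lambda)$ in $H^0(E';\mathcal H^2)$.

*Step 3: reduction modulo $\varpi$.* Let $\xi$ come from $v\in H^2(W;O_\lambda)$. By Step 2, $v|_{W'}$ is the image of some $b\in H^1(W';\mathbb F_N)$ under the connecting map of
$$0\to O_\lambda\xrightarrow{\ \varpi\ }O_\lambda\to\mathbb F_N\to0.$$
We have $O/\varpi^2=\mathbb F_N[\varpi]/(\varpi^2)$, and on this quotient the monodromy is $1+\theta\varpi$. So the reduction of $v|_{W'}$ modulo $\varpi$ is $\pm\theta\cup b$.

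*Step 4: the class $b$.* Along $E'$, the surface $\widetilde V$ has two components, $\widetilde V_{\mathcal A}$ and $\widetilde V_Q$. Since $H^1(E';\mathbb F_N)=0$, a class in $H^1(W';\mathbb F_N)$ is determined by its residues along $E$, $\widetilde V_{\mathcal A}$ and $\widetilde V_Q$. Call them $b_E,b_{\mathcal A},b_Q$. Restriction to the circle bundle over a general line of $E$ gives the relation $b_E=mb_{\mathcal A}+eN\,b_Q$.

The class $\theta$ has residues $(d,1,1)$ and satisfies $\theta\cup\theta=0$. Subtracting a multiple of it from $b$, we may assume that $b$ has residues $(0,0,b_Q)$.

Because $\widetilde V_Q$ is transverse to $E$, the class $\chi$ extends to the germ of $\widetilde B\setminus\widetilde V_Q$ along $E'$. The extension $\tilde\chi$ has residues $(0,0,1)$. Thus $b=b_Q\tilde\chi$.

*Step 5: the residue.* The residue of $\theta\cup\tilde\chi$ along $\widetilde V_{\mathcal A}$ is the restriction of $\pm\tilde\chi$. By (1), this gives $\xi|_{K_{\mathcal A}}=\pm b_Q\,a\tau$.

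The tube over $\phi$ is the torus spanned by the meridians of $E$ and $\widetilde V_Q$. On it, $\theta\cup\tilde\chi$ takes the value $\pm d\equiv\mp1\pmod N$. So $\xi(\phi)=\pm b_Q$. If this is zero, then $b=0$ and $\xi$ vanishes on $K_Q$ as well. ∎

**Proposition 4.5.** There is $\xi\in\Xi$ with $\xi(\phi)=1$.

*Proof.* By Step 1, $Rj_*\Bbbk_\lambda|_E$ is supported on $\Pi$. So $H^2(W;\Bbbk_\lambda)$ is a direct sum of $|\Pi|$ local terms, which are isomorphic by (4).

The characteristic polynomial of a superisolated singularity is [2, 23]
$$\frac{(t^d-1)^{\chi_{\rm top}(U)}}{t-1}\prod_{P\in\operatorname{Sing}C}\Delta_P(t^{d+1}),$$
where $\Delta_P$ is the characteristic polynomial of the curve germ $(C,P)$. For $P\in\Pi$ we have $\Delta_P(t)=(t^{2N}-1)/(t+1)$. As $\lambda^{d+1}$ has order $N$, the number $\lambda$ is an eigenvalue. Each local term is therefore nonzero, and $H^2(W;O_\lambda)$ has rank at least $|\Pi|$. Its quotient by $\varpi$ injects into $H^2(W;\mathbb F_N)$. Hence $\dim\Xi\ge|\Pi|$.

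Put $K'=K_{\mathcal A}\sqcup K_Q$. With coefficients in $\mathbb F_N$,
$$H^1(K,K')=\bigoplus_{P\in\Pi}H^1(K_P,\partial K_P)=\bigoplus_{P\in\Pi}H_2(K_P)$$
has dimension $|\Pi|$. The manifold $K$ is connected and $K'$ has two components. So the kernel of $H^1(K)\to H^1(K')$ has dimension $|\Pi|-1$.

Some $\xi\in\Xi$ is therefore nonzero on $K'$. By Proposition 4.4, it has $\xi(\phi)\ne0$, and we rescale it. ∎

*Proof of Theorem 2.6.* All the Seifert pieces above have hyperbolic base orbifolds, and the fibres of adjacent pieces are not isotopic on the common torus. By Waldhausen's theorem [24, 16], a homeomorphism between two such graph manifolds is isotopic to one mapping pieces to pieces and fibres to fibres.

The three kinds of pieces have different numbers of boundary components. So a homeomorphism between the links of $g_a$ and $g_b$ preserves $K_{\mathcal A}$ up to isotopy and sends $\phi$ to $\pm\phi$. It induces an automorphism of the dual graph $\Gamma$ of $K_{\mathcal A}$, which is the complete graph on $m$ vertices.

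Suppose that this homeomorphism comes from one of the pairs $(S^5,K)$. Then it preserves $\Xi$. For $g_a$, choose $\xi\in\Xi$ with $\xi(\phi)=1$. By Proposition 4.4, its restriction to $K_{\mathcal A}$ is the pull-back of a unique class in $H^1(\Gamma;\mathbb F_N)$. The set of values of this class on the oriented triangles of $\Gamma$ is $\{0,a,-a\}$. The same proposition, applied to the corresponding class for $g_b$, shows that this set is $\{0,b,-b\}$. ∎

## 5. The Seifert forms

We show that the knots of the $g_a$ differ by a surgery along a three-torus, analogous to a Luttinger surgery, which does not change the Seifert form. Throughout this section, $d=N^2-N-1$.

### 5.1. Smooth models

Identify smooth sections of $\mathcal O(k)$ with functions on the unit sphere $S^5$ having weight $k$ for the scalar circle action.

Call a smooth section $F$ of $\mathcal O(d)$ *admissible* if it is transverse to zero except at finitely many points, near each of which it equals $u^2+v^{k+1}$ in holomorphic coordinates. In an *admissible path*, these points and coordinates vary smoothly.

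**Lemma 5.1.** Let $F$ be admissible, and let $G$ be a smooth section of $\mathcal O(d+1)$ that is nonzero at the singular points of $F$. For small $\eta>0$, the function $\Phi=F+\eta G$ has $0$ as a regular value, and $\arg\Phi$ is a submersion where $\Phi\neq0$. The ambient isotopy class of the page $\Phi^{-1}([0,\infty))$ is independent of $G$ and $\eta$, and is constant along admissible paths.

*Proof.* In an affine chart, $\Phi$ is a positive multiple of $w^d(F+\eta w\gamma)$. Here $w\in S^1$ is the fibre coordinate, and $\gamma$ is smooth and nonzero at the singular points. At a given point it suffices that one of the following holds:

- (a) $F+\eta w\gamma$ is a submersion in the affine coordinates;
- (b) $\Phi\neq0$, and the derivative $d+\operatorname{Re}\big(\eta w\gamma/(F+\eta w\gamma)\big)$ of $\arg\Phi$ along the fibre is nonzero.

Outside a fixed neighbourhood of the singular points, and for small $\eta$, condition (a) holds near $\{F=0\}$ and (b) holds elsewhere.

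Near a singular point, (a) holds when $|dF|>M\eta$, for a constant $M$ depending only on $\gamma$. The normal form shows that $|F|/|dF|\to0$ at the singular point. In a small enough neighbourhood, $|dF|\le M\eta$ therefore implies $|F|<\eta|\gamma|/2$, and then (b) holds.

These estimates are uniform in compact families. The pages then form a smooth family of compact submanifolds with boundary, so they are ambient isotopic. Finally, the set of allowed $G$ is connected. ∎

If $F$ and $G$ are forms, then $(F+G)(\eta x)=\eta^d\Phi(x)$. In this case the page is the Milnor fibre of $F+G$.

### 5.2. A symmetric model

Put $r=(|X|^2+|Y|^2)^{1/2}$, with $r=\infty$ on the line $z=0$.

**Lemma 5.2.** There is $\rho>0$ such that, for all small $\alpha\neq0$ and all $\beta$ with $\beta^N=\alpha^N$, an admissible path joins $F_{\alpha,\beta}$ to a section $F^\flat_{\alpha,\beta}$ with the following properties.

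1. It has no singular point in the shell $\rho\le r\le4\rho$, and it is independent of $(\alpha,\beta)$ for $r\ge2\rho$.
2. For $r\le3\rho$,
$$F^\flat_{\alpha,\beta}=XY\big[cXY+(X+b\alpha)^Nv_1+(Y+b\beta)^Nv_2-(b\alpha)^N\big],$$
where $b,v_1,v_2$ depend only on $|X|$ and $|Y|$.
3. For $2\rho\le r\le3\rho$ we have $b=0$. In this region, $v_1=0$ when $|Y|\ge|X|/2$, and $v_2=0$ when $|Y|\le2|X|$.

*Proof.* All cut-off functions below are fixed functions of $(|X|/\rho,|Y|/\rho)$. Let $b$ be a cut-off equal to $1$ for $r\le\rho$ and to $0$ for $r\ge2\rho$.

For $r\le3\rho$, put $v_0=c$. In the same region choose cut-offs $v_1,v_2$ satisfying (3) and equal to $1$ for $r\le\rho$, with $v_1=1$ on the $X$-axis and $v_2=1$ on the $Y$-axis. For $3\rho\le r\le4\rho$, interpolate with a cut-off from each $v_i$ to $u_i|_{\alpha=\beta=0}$.

The path has two stages. First replace $(\alpha,\beta)$ by $(1-t+tb)(\alpha,\beta)$ in $F_{\alpha,\beta}$. Then, for $r\leq 4\rho$, replace each $u_i$ in (2) by $(1-t)u_i+tv_i$. We check admissibility in three regions.

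*The shell.* First take $\alpha=0$. Along the whole path, the differential of the bracket in (2) is $c\,d(XY)+O(\rho^2)$. So the bracket is a submersion if $\rho$ is small. On the axes it equals $X^N(1+O(\rho))$ or $Y^N(1+O(\rho))$, and does not vanish. The section is therefore transverse to zero. Fix such a $\rho$. Transversality on the compact shell persists for small $\alpha$.

*The region $r\geq4\rho$.* Here the path consists of curves $F_{t\alpha,t\beta}$ with $0\le t\le1$. For small $\alpha$ they are equisingular in this region.

*The ball $r\le\rho$.* Here the section remains holomorphic and of the form (2). The proof of Lemma 2.3 applies uniformly in $t$. The only singular points are a node at the origin and two points of type $A_{2N-1}$, at $(-\alpha,0)$ and $(0,-\beta)$. ∎

### 5.3. The surgery

Use the coordinates $(X,Y,w)$ on $S^5\setminus\{z=0\}$, with $w=z/|z|$. Rotating them gives the standard action of a three-torus $\mathbb T$ on $S^5$, whose quotient is a triangle. The set
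$$D=\{2\rho\le r\le3\rho,\ \tfrac12\le|Y/X|\le2\}$$
is a disc in the interior of this triangle. Let $\Sigma$ be the closure of $S^5\setminus(D\times\mathbb T)$.

Let $\Phi=F^\flat_{\alpha,\beta}+\eta G$, with $G$ vanishing on the shell. Consider the circle actions
$$A_1(t)=(t^dX,\ t^{d(N-1)}Y,\ t^{-2N}w),\qquad A_2(t)=(t^{-d(N-1)}X,\ t^{-d}Y,\ t^{2N}w).$$
Both preserve $w^dX^2Y^2$. The first also preserves $w^dX^{N+1}Y$, and the second preserves $w^dXY^{N+1}$. So in the region $2\rho\le r\le3\rho$, the function $\Phi$ is invariant under $A_1$ where $|Y|\le|X|/2$, and under $A_2$ where $|Y|\ge2|X|$.

If $t_0^N=1$, then $A_1(t_0)=A_2(t_0)$ is the map $\psi=(t_0^dX,t_0^{-d}Y,w)$. Choose a smooth path $t(r)$ in $S^1$ from $t(2\rho)=t_0$ to $t(3\rho)=1$, constant near its ends. Define $\Theta:\Sigma\to\Sigma$ by
$$\Theta=\begin{cases}\psi& r\le2\rho,\\ A_1(t(r))&2\rho\le r\le3\rho,\ |Y|\le|X|/2,\\ A_2(t(r))&2\rho\le r\le3\rho,\ |Y|\ge2|X|,\\ \mathrm{id}& r\ge3\rho.\end{cases}$$
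This is an orientation-preserving diffeomorphism of $\Sigma$. By Lemma 5.2,
$$\Phi\circ\Theta=\Phi'|_\Sigma,\qquad \Phi'=F^\flat_{t_0^{-d}\alpha,\;t_0^d\beta}+\eta G', \tag{5}$$
where $G'=G\circ\psi$ for $r\le\rho$ and $G'=G$ elsewhere.

**Proposition 5.3.** The pages $\mathcal F$ of $\Phi$ and $\mathcal F'$ of $\Phi'$ have isomorphic Seifert forms.

*Proof.* On $D\times\mathbb T$, both functions are positive multiples of $cX^2Y^2w^d$. Their argument induces $\theta=(2,2,d):H_1(\mathbb T)\to\mathbb Z$, which is onto because $d$ is odd. So both pages meet $D\times\mathbb T$ in $D\times\mathbb T_0$, for a connected two-torus $\mathbb T_0$.

On $\partial D\times\mathbb T$, the map $\Theta$ is translation by a loop $\partial D\to\mathbb T$. The class $\gamma$ of this loop satisfies $\theta(\gamma)=0$. Choose a basis $\gamma_0,\gamma_1,\gamma_2$ of $H_1(\mathbb T)$ with $\gamma\in\mathbb Z\gamma_0$ and $\ker\theta=\langle\gamma_0,\gamma_1\rangle$. Put $\Lambda=\langle\gamma_0,\gamma_2\rangle$.

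*The homology of $\Sigma$.* By excision, $u\mapsto\partial D\times u$ is an isomorphism $H_1(\mathbb T)\to H_2(\Sigma)$. For a two-cycle $x$ in $\Sigma$, write $\bar x\in H_1(\mathbb T)$ for its class.

The map $H_2(\mathbb T)\to H_2(\Sigma)$ is zero. Indeed, each coordinate two-torus can be moved to a side of the triangle over which one of its circles collapses. Since
$$\Theta_*(\partial D\times u)=\partial D\times u+\gamma\wedge u\quad\text{in }H_2(\partial\Sigma),$$
we get $\overline{\Theta x}=\bar x$.

*Linking numbers.* Let $x,y$ be disjoint two-cycles in the interior of $\Sigma$. Write $x=\partial Z+\partial D\times\bar x$, with $Z$ a three-chain in $\Sigma$. The cycle $\partial D\times\bar x$ bounds in $D\times\mathbb T$, so $\operatorname{lk}(x,y)=Z\cdot y$. Its image under $\Theta$ is homologous in $D\times\mathbb T$ to $\gamma\wedge\bar x$. As $\Theta Z\cdot\Theta y=Z\cdot y$, we obtain
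$$\operatorname{lk}(\Theta x,\Theta y)=\operatorname{lk}(x,y)\pm\det(\gamma,\bar x,\bar y). \tag{6}$$
The determinant vanishes when $\bar x,\bar y\in\Lambda$.

*The pages.* Define
$$H=\{x\in H_2(\mathcal F\cap\Sigma):\bar x\in\Lambda\},$$
and define $H'$ in the same way for $\mathcal F'$.

The map $H\to H_2(\mathcal F)$ is onto. To see this, note that the intersection number in $\mathcal F$ of a two-cycle with $\mathbb T_0$ equals, up to sign, its intersection number in $S^5$ with $\mathbb T$. This is zero. Since $\mathbb T_0$ is connected, every class of $H_2(\mathcal F)$ comes from $\mathcal F\cap\Sigma$. We can then arrange $\bar x\in\Lambda$ by adding a multiple of $\partial D\times\gamma_1$, which bounds in $\mathcal F$. Likewise $H'\to H_2(\mathcal F')$ is onto.

By (5), $\Theta$ maps $H'$ isomorphically onto $H$ and respects positive push-offs. By (6), it preserves the pulled-back Seifert pairings. Both Seifert forms are nondegenerate, so they are the quotients of $H'$ and $H$ by the kernels of these pairings. They are therefore isomorphic. ∎

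*Proof of Theorem 2.7.* The curves $F_{s\alpha,s\beta}$ with $|s|=1$ form an admissible family. So the isotopy class of the page depends only on $\beta/\alpha$.

By Lemmas 5.1 and 5.2, the page of $\Phi$ is isotopic to the Milnor fibre of $g_a$, where $\omega^a=\beta/\alpha$. The page of $\Phi'$ is isotopic to the Milnor fibre of $g_b$, where $\omega^b=t_0^{2d}\omega^a$. Since $N\nmid2d$, every $b$ occurs for some $t_0$. Proposition 5.3 identifies the Seifert forms. By (5), $\Theta$ restricts to an orientation-preserving diffeomorphism between the links. ∎
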